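\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1.1in,vmargin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\w}{\mathbf w}
\newcommand{\e}{\mathbf e}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\rr}{\mathbf r}
\newcommand{\bt}{\mathbf t}
\newcommand{\bxi}{\boldsymbol\xi}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tow}{tow}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Oertel's centerpoint conjecture fails by an unbounded factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

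\begin{document}
\maketitle

\begin{abstract}
Oertel's conjecture predicts that a compact convex set in $\R^{n+d}$ of positive mixed-integer volume contains a point of $\Z^n\times\R^d$ whose halfspace depth is at least the fraction $2^{-n}/e$ of that volume. We show that this is false with any positive constant in place of $1/e$. There are polytopes in which every mixed-integer point has relative depth $O(2^{-n}/\log^*\min\{n,d\})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

By Gr\"unbaum's inequality~\cite{Grunbaum}, a halfspace that contains the centroid of a convex body in $\R^d$ contains at least the fraction $(d/(d+1))^d>1/e$ of its volume. For a finite measure on $\Z^n$, the Helly theorem of Doignon, Bell and Scarf~\cite{Doignon,Bell,Scarf} yields an integer point with the same property for the fraction $2^{-n}$. Oertel proposed that these two guarantees multiply. For a compact set $C\subseteq\R^n\times\R^d$ and $\z\in\Z^n$, let $C_\z=\{\x:(\z,\x)\in C\}$ be the {\em slice} at $\z$, and let $|C_\z|$ be its $d$-dimensional volume. The mixed-integer volume of $C$ is $\mu(C)=\sum_{\z\in\Z^n}|C_\z|$. The {\em depth} of a point is the infimum of $\mu(C\cap H)$ over the closed halfspaces $H$ containing it, and $h(C)$ denotes the supremum of the depth over $C\cap(\Z^n\times\R^d)$. Oertel's conjecture~\cite[Conjecture~4.1.20]{Oertel} asserts that
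\[
h(C)\ge2^{-n}\left(\frac d{d+1}\right)^d\mu(C)
\]
whenever $C$ is convex and $\mu(C)>0$. It was proposed as a way to remove a factor linear in the dimension from the oracle complexity bound for centerpoint methods in mixed-integer convex optimization~\cite{BasuOertel,BJKM}. The exact constant plays no role in this application. What it calls for is an absolute constant $c>0$ such that
\begin{equation}\label{eq:weak}
h(C)\ge c\,2^{-n}\mu(C)\qquad\text{for all $n$, $d$ and $C$.}
\end{equation}

Basu and Oertel~\cite[Corollary~3.4]{BasuOertel} proved \eqref{eq:weak} with $1/(d+1)$ in place of $c$. They also verified the conjecture when the projection of $C$ onto $\R^n$ has exponentially large lattice width. Cristi and Salas~\cite{CristiSalas} reduced the required size of the projection to a polynomial in $n$ and $d$, and Cheng and Basu~\cite{ChengBasuLinear} reduced it to a linear function. At the other extreme, Cheng and Basu~\cite{ChengBasuThree} obtained the conjectured fraction $2/9$ for sets with three slices in $\Z\times\R^2$.

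We prove that no constant satisfies \eqref{eq:weak}. Put $\tow(0)=1$ and $\tow(j+1)=2^{\tow(j)}$, and let $\log^*x$ be the least $j$ with $\tow(j)\ge x$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa$ such that, for all $n,d\ge2$, some full-dimensional polytope $C\subseteq\R^{n+d}$ satisfies $\mu(C)>0$ and
\[
h(C)\le\frac{\kappa}{2^n\log^*\min\{n,d\}}\,\mu(C).
\]
\end{theorem}

Thus the costs of the integer and the continuous variables do not multiply, even up to a constant. In particular, however a cutting plane method chooses its mixed-integer query points, it may need $\Omega(2^n\log^*\min\{n,d\})$ cuts to halve the mixed-integer volume of such a polytope.

The proof has two parts. Let $\pi$ be the projection onto the integer variables. A {\em configuration} is a polytope $C\subseteq\R^m\times\R^d$ with $\mu(C)>0$ such that $\pi(C)$ has integer vertices. Put $Z(C)=\pi(C)\cap\Z^m$, and let $N(C)$ be the number of {\em parity classes}, that is, cosets of $2\Z^m$, that meet $Z(C)$. The factor $2^n$ in the Doignon--Bell--Scarf theorem comes from the pigeonhole principle on these classes. The first part shows that a counterexample has to pay only for the classes it uses.

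\begin{theorem}\label{thm:transfer}
For every configuration $C\subseteq\R^m\times\R^d$ there are an integer $n$ and a configuration $\widetilde C\subseteq\R^n\times\R^d$ such that
\[
h(\widetilde C)\le h(C)\qquad\text{and}\qquad\mu(\widetilde C)\ge\frac{2^n}{4N(C)}\,\mu(C).
\]
\end{theorem}

New integer variables can therefore be introduced freely, and the second part uses a great many of them.

\begin{theorem}\label{thm:classes}
For every integer $k\ge1$ there is a configuration $C$ with $h(C)\le1$ and $\mu(C)\ge\frac k8N(C)$.
\end{theorem}

We prove Theorem~\ref{thm:classes} in rounds. Each round takes many copies of the current configuration and adds volume $1/4$ to the average parity class, in the form of many very small slices. The difficulty is that two slices in the same class force another slice at their midpoint. Lemma~\ref{lem:pattern} supplies a pattern for the new slices that contains all of its own integer midpoints and still has small depth. The midpoints between old and new slices occupy additional classes, but their slices are tiny, and Lemma~\ref{lem:small} makes the number of classes spent on such slices negligible. Its proof glues many copies of a configuration along common slices, and adds continuous variables that allow a halfspace to select just one of the copies meeting there.

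\section{Reduction to parity classes}\label{sec:transfer}

We write $\#S$ for the cardinality of $S$, $\e_i$ for unit vectors, and $\equiv$ for congruence modulo $2$. A quantity is {\em elementary} in $s$ if it is bounded by the result of applying $x\mapsto2^x$ to $s$ an absolutely bounded number of times. We count the whole space as a halfspace, which does not change any depth.

The following tilting argument, familiar from the sharpness example in~\cite{ChengBasuThree}, will be used throughout. Let $F$ be a face of a polytope containing $\pi(C)$, and let $g$ be an affine function that is zero on $F$ and positive on the rest of that polytope. There are finitely many nonempty slices, all compact. Hence, for any affine function $f(\z,\x)$ and all large $\Lambda$, the function $f(\z,\x)-\Lambda g(\z)$ agrees with $f$ on the slices over $F$ and is negative on all other slices. To bound the depth of a point over $F$, we may therefore {\em restrict to $F$} and ignore the other slices. In particular, suppose that the slices over $F$ are those of another configuration $C_0$, placed by an injective affine map of its integer variables and possibly multiplied by a fixed unit cube. Then all points in these slices have depth at most $h(C_0)$.

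\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We first pack the parity classes of $Z(C)$ into $\F_2^r$, where $r=2^m+m$. The argument of Szemer\'edi's cube lemma~\cite{Szemeredi} shows that every $S\subseteq\F_2^r$ with $\#S\ge2^{r-1}$ contains an affine subspace of dimension $m$. Indeed, for a subspace $U$, let $S_U$ be the union of the cosets of $U$ contained in $S$. Suppose that $\dim U=i<m$ and $\#S_U\ge2^{r+1-2^{i+1}}$, as is the case for $U=\{0\}$. Then $\#S_U\ge2\#U$, so at least half of the ordered pairs in $S_U$ have their difference outside $U$. Some vector outside $U$ is therefore the difference of at least $2^{-r-1}(\#S_U)^2\ge2^{r+1-2^{i+2}}$ pairs, and adjoining it to $U$ continues the induction.

We now choose affine maps $A_1,\ldots,A_J:\R^m\to\R^r$ with coefficients in $\{0,1\}$, each injective modulo $2$, such that no parity class meets two of the sets $A_j(Z(C))$. As long as fewer than half of the classes are used, the unused ones contain an affine subspace of dimension $m$, and another map can be added. We may thus take $2^{r-1}/N(C)\le J\le2^r$. Put $D=r+J(m+1)$ and
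\[
\iota_j(\z)=\bigl(A_j(\z),0,\ldots,0,(1,\z),0,\ldots,0\bigr)\in\R^r\times(\R^{m+1})^J=\R^D,
\]
with $(1,\z)$ in the $j$th of the $J$ positions. Let $C'$ be the convex hull of all points $(\iota_j(\z),\x)$ with $(\z,\x)\in C$, and let $K=\pi(C')$. Each $\iota_j(\pi(C))$ is a face of $K$, and we claim that
\begin{equation}\label{eq:half}
K\cap\left(\Z^r\times\tfrac12\Z^{D-r}\right)=\bigcup_{j=1}^J\iota_j(Z(C)).
\end{equation}
A point on the left is a convex combination $\sum_j\alpha_j\iota_j(\z_j)$ with $\z_j\in\pi(C)$, in which all $\alpha_j$ and $\alpha_j\z_j$ are half-integral. If two weights $\alpha_j,\alpha_{j'}$ equal $1/2$, then $\z_j,\z_{j'}\in Z(C)$ and $A_j(\z_j)\equiv A_{j'}(\z_{j'})$, contrary to the choice of the maps. Hence $\alpha_j=1$ for some $j$. The linear part of $A_j$ then sends the integer vector $2\z_j$ to an even vector, so $\z_j$ is integral by injectivity modulo $2$. This proves \eqref{eq:half}.

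Next we remove the cost of the last $D-r$ coordinates. Choose $0<\theta<1/2$ such that every point of $\frac12\Z^D$ within $\ell_\infty$ distance $\theta$ of $K$ belongs to $K$. Put $b=\lceil D/\theta^2\rceil$ and $n=bD$. Let $B\subseteq\{0,1\}^b$ consist of the vectors whose mean entry is within $\theta$ of $1/2$, and let $B_0$ be the half of $B$ with first entry $0$. Neither $B$ nor $\conv B_0$ contains a constant vector. Chebyshev's inequality gives $\#B\ge(1-\frac1{4D})2^b$, so the set
\[
W=B_0^r\times B^{D-r}\subseteq\{0,1\}^n
\]
has at least $2^{n-r-1}$ elements. Let $E:\R^D\to\R^n$ replace each coordinate by a block of $b$ copies of it, and define
\[
\widetilde C=\{(\vv+E\p,\x):\vv\in\conv W,\ (\p,\x)\in C'\}.
\]

Suppose that $\vv+E\p$ is integral, where $\vv\in\conv W$ and $\p\in K$. The entries in the $i$th block of $\vv$ lie in $[0,1]$ and differ by integers. If the block is not constant, it is therefore a $0/1$ vector, and $p_i\in\Z$. If it is constant, then $i>r$ and $p_i$ is within $\theta$ of $\Z+\frac12$. Rounding the coordinates of the second kind to $\Z+\frac12$ gives a point of $\Z^r\times\frac12\Z^{D-r}$. This point lies in $K$ by the choice of $\theta$, and is then integral by \eqref{eq:half}. Consequently no block is constant, $\vv\in W$, and $\p=\iota_j(\z)$ for some $j$ and $\z\in Z(C)$. The sum $\vv+E\p$ determines $\vv$ and $\p$, because $p_i$ is the least entry of its $i$th block. The slice of $\widetilde C$ at this point is therefore $C_\z$, and
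\[
\mu(\widetilde C)=\#W\cdot J\cdot\mu(C)\ge\frac{2^n}{4N(C)}\,\mu(C).
\]

Finally, fix $\vv\in W$ and subtract from each block its mean. The inner product with the resulting vector vanishes on the range of $E$ and is maximized over $[0,1]^n$ only at $\vv$. Thus $\vv+E(K)$ is a face of $\pi(\widetilde C)$, and so is each $\vv+E(\iota_j(\pi(C)))$. Restricting to these faces gives $h(\widetilde C)\le h(C)$.
\end{proof}

If $\pi(C)\subseteq[0,2]^m$, then $n$ can be taken elementary in $m$. In that case the vertices of $K$ lie in $\{0,\ldots,2m+1\}^D$. By Cramer's rule, $K$ is described by integer inequalities whose normal vectors have entries of absolute value at most $\Gamma=D!\,(2m+1)^D$. A half-integral point outside $K$ violates one of them by at least $1/2$, so $\theta=1/(4D\Gamma)$ is admissible.

\section{A shallow lattice polytope with large parity classes}\label{sec:pattern}

\begin{lemma}\label{lem:pattern}
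For every integer $M\ge1$ there are a dimension $t$, elementary in $M$, and nonempty sets $Q\subseteq P\subseteq\{0,1,2\}^t$ with the following properties.
\begin{enumerate}
\item[(a)] $\conv P\cap\Z^t=P$ and $\frac12(\conv P+\conv Q)\cap\Z^t=Q$.
\item[(b)] Every point of $P$ has the parity of a point of $Q$.
\item[(c)] For every $\q\in Q$ there is an affine function $f_\q$ that is zero at $\q$, negative on $Q\setminus\{\q\}$, and nonnegative on at most $M$ points of $P$.
\item[(d)] $\#P\ge\frac M2\,\#Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=2M$. The pair $P=Q=\{0\}\subseteq\Z$ satisfies (a)--(c) with $1$ in place of $M$. Given a pair $(P,Q)$ in $\Z^t$ that satisfies (a)--(c) with $i$ in place of $M$, we construct a pair $(P',Q')$ that does so with $i+1$. Write $\Sigma=\frac12(\conv P+\conv Q)$. By (a) and (c), the integer points of $\conv Q\subseteq\Sigma$ are the points of $Q$, and all of them are vertices of $\conv Q$.

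The new coordinates are $\w_1,\ldots,\w_L\in\R^t$ and $\uu_1,\ldots,\uu_L$, where the entries of $\uu_j$ are indexed by $Q^{j-1}$. Write $\w_{<j}=(\w_1,\ldots,\w_{j-1})$, and let $\sigma_j$ be the sum of the entries of $\uu_j$. For $0\le k\le L$, an {\em inner point of level $k$} is a point with
\[
\w\in Q^L,\qquad\uu_j=\e_{\w_{<j}}\ (j\le k),\qquad\uu_j=0\ (j>k).
\]
For $1\le k\le L$, an {\em outer point of level $k$} is a point with
\[
\w\in Q^{k-1}\times P\times Q^{L-k},\qquad\uu_j=\e_{\w_{<j}}\ (j<k),\qquad\uu_k=2\e_{\w_{<k}},\qquad\uu_j=0\ (j>k).
\]
Let $Q'$ consist of the inner points and $P'$ of the inner and outer points. An outer point of level $k$ has the parity of an inner point of level $k-1$, obtained by replacing $\w_k$ with a congruent point of $Q$. This gives (b).

For (a), let $(\w,\uu)$ be an integer point of $\conv P'$. An inner point of level $k\ge1$ is the midpoint of an outer point of level $k$ and an inner point of level $k-1$. We can therefore write $(\w,\uu)$ as a convex combination, with positive weights, of outer points and inner points of level $0$. Let $\beta_j$ be the total weight on level $j$, and let $k$ be the highest level that occurs. For $j>k$ we have $\uu_j=0$ and $\w_j\in\conv Q$, hence $\w_j\in Q$. This settles the case $k=0$. For $k\ge1$ we use
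\begin{equation}\label{eq:levels}
\sigma_j=2\beta_j+\sum_{l>j}\beta_l\in\Z\qquad(1\le j\le k),
\end{equation}
which shows that $\beta_k\in\{1,1/2\}$.

If $\beta_k=1$, then each $\w_j$ with $j\ne k$ is a vertex of $\conv Q$, and is shared by all points in the combination. Since $\w_k\in P$, the point $(\w,\uu)$ is an outer point of level $k$.

If $\beta_k=1/2$, then $\w_k\in\Sigma$, so $\w_k\in Q$. Also $\uu_k$ is a unit vector, so the points of level $k$ in the combination share their first $k-1$ components, say $\q_1,\ldots,\q_{k-1}$. Let $1\le j<k$. By \eqref{eq:levels} we have $1/2\le\sigma_j\le3/2$, hence $\sigma_j=1$ and $\beta_j\le1/4$. It follows that $\uu_j=\e_{(\q_1,\ldots,\q_{j-1})}$. The integer vector $2\w_j-\q_j$ is the weighted average of the $j$th components of the points of level less than $k$. In this average, points outside $Q$ have weight at most $2\beta_j\le1/2$. Since $Q\subseteq P$, the average lies in $\Sigma$, and hence in $Q$. Thus $\w_j$ is an integer midpoint of $\q_j$ and a point of $Q$, which forces $\w_j=\q_j$. So $(\w,\uu)$ is an inner point of level $k$.

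This proves $\conv P'\cap\Z^{t'}=P'$, where $t'$ is the new dimension. Every $\sigma_j$ is at most $3/2$ on $\frac12(\conv P'+\conv Q')$. This set therefore contains no outer point, and the second half of (a) follows.

For (c), fix the inner point of level $k$ with $\w=(\q_1,\ldots,\q_L)$. Setting to zero every entry of $\uu$ that vanishes at this point defines a face of $\conv P'$, on which all levels are at most $k$. Within this face, the equations $\w_j=\q_j$ for $j>k$ define a face $F$, because each $\q_j$ is a vertex of $\conv Q$. By tilting, it suffices to find the required function on $F$. If $k=0$, then $F$ is a single point and the zero function works. If $k\ge1$, take
\[
f_{\q_k}(\w_k)+\lambda(\sigma_k-1)
\]
with a small $\lambda>0$. This function is negative at the points of level less than $k$, where $\w_k\in Q$ and $\sigma_k=0$. The points of level $k$ in $F$ have $\w_j=\q_j$ for all $j\ne k$. Among the inner ones, the function is zero at the given point and negative elsewhere. Among the outer ones, it is nonnegative only where $f_{\q_k}(\w_k)\ge0$, which happens at no more than $i$ points. This gives (c) with $i+1$.

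Finally, $\#Q'=(L+1)(\#Q)^L$ and $\#P'=\#Q'+L(\#Q)^{L-1}\#P$, so
\[
\frac{\#P'}{\#Q'}=1+\frac L{L+1}\cdot\frac{\#P}{\#Q}.
\]
After $M-1$ steps this ratio is $\sum_{i=0}^{M-1}(L/(L+1))^i\ge M(1-M/(L+1))\ge M/2$, which is (d). Each step raises $\max\{t,\#Q,2L\}$ at most to the power $L+1$, so the final dimension is at most $(4M)^{(2M+1)^M}$.
\end{proof}

\section{A gluing lemma for small slices}\label{sec:small}

\begin{lemma}\label{lem:small}
Let $C\subseteq[0,2]^m\times[0,s]^d$ be a configuration with $h(C)\le1$, let $a\ge2$ be an integer, and put $G=a^2$. Let $T\subseteq Z(C)$ be a nonempty set such that
\begin{enumerate}
\item[(i)] no point of $T$ has the parity of another point of $Z(C)$;
\item[(ii)] the slices at the points of $T$ lie in a common convex set $V$ with $|V|\le\frac14(2G+1)^{-G}$;
\item[(iii)] for every $\bt\in T$ there is an affine function $f$ on $\R^m$ with $f(\bt)\ge0$ and $\sum_{\z:f(\z)\ge0}|C_\z|\le3/4$.
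\end{enumerate}
Suppose that $Z(C)\setminus T$ meets $N_0$ parity classes and that its slices have total volume $\mu_0>0$. Then there is a configuration $C^*$ with
\[
h(C^*)\le1\qquad\text{and}\qquad\frac{\mu(C^*)}{N(C^*)}\ge\frac{\mu_0}{N_0+2\,\#T/a}.
\]
It lies in $[0,2]^{m^*}\times[0,s^*]^{d+G}$, where $m^*=a^3(m+(\#T)^{a-1})$ and $s^*=\max\{s,2G+1\}$.
\end{lemma}

\begin{proof}
We first let many copies of $T$ share their parity classes. A {\em line} in $T^a$ consists of a direction $i\in\{1,\ldots,a\}$ and fixed components $\bt_l\in T$ for $l\ne i$. Let $\mathcal L$ be the set of the $a(\#T)^{a-1}$ lines. For a line $c$, put
\[
\phi_c(\z)=(\bt_1,\ldots,\bt_{i-1},\z,\bt_{i+1},\ldots,\bt_a;\,2\e_c)\in(\R^m)^a\times\R^{\mathcal L}.
\]
Let $C'$ be the convex hull of the copies $\{(\phi_c(\z),\x):(\z,\x)\in C\}$, and denote its integer variables by $(\w;\uu)$. At a point of $Z(C')$, the entries of $\uu$ are nonnegative integers with sum $2$. If $\uu=2\e_c$, then the point and its slice belong to the copy $c$, which is a face of $C'$.

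Otherwise $\uu=\e_c+\e_{c'}$ with $c\ne c'$, and the point is $\frac12(\phi_c(\z)+\phi_{c'}(\z'))$ with $\z,\z'\in\pi(C)$. In a component fixed by both lines, the two values are congruent, hence equal by (i). The lines therefore have different directions $i$ and $i'$. If $c'$ fixes the $i$th component at $\bt_i$, then $\z=2\w_i-\bt_i$ is a point of $Z(C)$ congruent to $\bt_i$, so $\z=\bt_i$. The same argument applies to $\z'$. Thus $\w\in T^a$ is the point where the two lines cross, and the slice is $\frac12(C_{\w_i}+C_{\w_{i'}})\subseteq V$. Let $Y$ be the set of these {\em crossing points} of $Z(C')$, so that $\#Y=\binom a2(\#T)^a$.

For $\p\in Z(C')$, let $F(\p)$ be the face of $\pi(C')$ obtained by setting to zero every entry of $\uu$ that vanishes at $\p$. Two lines cross at most once, so
\begin{equation}\label{eq:sink}
F(\p)\cap Y\subseteq\{\p\}\qquad\text{for all }\p\in Z(C').
\end{equation}
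Moreover, for every $\y\in Y$ there is an affine function $g_\y$ with
\begin{equation}\label{eq:cap}
g_\y(\y)=0\qquad\text{and}\qquad\sum_{\substack{\p\in Z(C')\cap F(\y)\setminus\{\y\}\\ g_\y(\p)\ge0}}|C'_\p|\le\frac34.
\end{equation}
To see this, write $\y=(\bt_1,\ldots,\bt_a;\e_c+\e_{c'})$, where $c$ has direction $i$, and take $f$ from (iii) for $\bt_i$. After adding a small positive constant and rescaling, we may assume that $f(\bt_i)=1$. Then $g_\y=f(\w_i)-u_{c'}$ is zero at $\y$, equals $-1$ on the copy $c'$, and agrees with $f$ on the copy $c$.

We now glue copies of $C'$ along their crossing points. For every line in $Y^G$, with direction $\gamma$ and fixed components $\y_l$, consider the set of points
\[
\bigl((\y_1,\ldots,\y_{\gamma-1},\p,\y_{\gamma+1},\ldots,\y_G),\ (\x,\bxi)\bigr),\qquad(\p,\x)\in C',\quad\bxi\in[0,1]^G+2G\e_\gamma,
\]
where $\bxi$ consists of $G$ new continuous variables. Let $C^*$ be the convex hull of these sets. It lies in the stated box.

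Take a point of $C^*$ whose projection $(\p_1,\ldots,\p_G)$ is integral, so that every $\p_l$ lies in $Z(C')$. Write it as a convex combination, with positive weights, of points belonging to distinct lines. If one of these lines fixes the $l$th component at $\y_l$, then $\y_l\in F(\p_l)$, and \eqref{eq:sink} gives $\y_l=\p_l$. The lines in the combination therefore have distinct directions. The point taken from a line of direction $\gamma$ has $\gamma$th component $\p_\gamma$, since all the other points do. Consequently $Z(C^*)$ consists of points of two kinds:
\begin{itemize}
\item tuples with exactly one component $\p_\gamma\notin Y$, whose slice is $C'_{\p_\gamma}\times([0,1]^G+2G\e_\gamma)$;
\item tuples in $Y^G$, whose slice is contained in $V\times([0,1]^G+2G\conv\{\e_1,\ldots,\e_G\})$.
\end{itemize}

Altogether $C^*$ contains $\nu=G(\#Y)^{G-1}\#\mathcal L$ disjoint copies of $C$, each multiplied by a unit cube, so $\mu(C^*)\ge\nu\mu_0$. The points $\phi_c(\bt)$ with $\bt\in T$ are congruent to points of $T^a\times\{0\}$. Hence $Z(C')\setminus Y$ meets at most $N_0\,\#\mathcal L+(\#T)^a$ classes, and
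\[
N(C^*)\le G(\#Y)^{G-1}\bigl(N_0\,\#\mathcal L+(\#T)^a\bigr)+(\#Y)^G
=\nu\left(N_0+\frac{\#T}a+\frac{(a-1)\,\#T}{2G}\right).
\]
This gives the stated ratio.

It remains to bound the depth of a point over $(\p_1,\ldots,\p_G)\in Z(C^*)$. We restrict to the face $F(\p_1)\times\cdots\times F(\p_G)$ of $\pi(C')^G$. Suppose first that $\p_\gamma\notin Y$. By \eqref{eq:sink}, every point of $Z(C^*)$ in this face has its $\gamma$th component outside $Y$. Its other components then lie in $Y$, and equal the corresponding $\p_l$. The slices over the face thus form a single copy of $C$ multiplied by a unit cube, and the depth is at most $1$.

Suppose now that all $\p_l$ lie in $Y$. By \eqref{eq:sink}, every other point of $Z(C^*)$ in the face differs from $(\p_1,\ldots,\p_G)$ in exactly one component, and that component is not in $Y$. The given point satisfies $\sum_\gamma\xi_\gamma\ge2G$, so $\xi_\gamma\ge2$ for some $\gamma$. It therefore lies in the halfspace
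\[
\xi_\gamma+\Lambda\,g_{\p_\gamma}(\p'_\gamma)\ge2,
\]
where $\p'_\gamma$ denotes the $\gamma$th component of the variable point and $\Lambda$ is large. At a tuple that differs in a component other than $\gamma$, the second term vanishes and $\xi_\gamma\le1$, so the halfspace misses the slice. Among the tuples that differ in component $\gamma$, it meets only those with $g_{\p_\gamma}(\p'_\gamma)\ge0$, whose slices have total volume at most $3/4$ by \eqref{eq:cap}. The slice at $(\p_1,\ldots,\p_G)$ itself has volume at most $|V|(2G+1)^G\le1/4$. Hence $h(C^*)\le1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
For $k=1$, take $C=\{0\}\times[0,1]$. Suppose that $C\subseteq[0,2]^m\times[0,s]^d$ satisfies the theorem for $k$, where $m,d,k\le s$. We construct a configuration of the same form for $k+1$, with a new value of $s$ that is elementary in the old one.

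Put $a=2(k+1)3^m$. Let $\ell$ be the least positive integer such that
\[
V=[0,s]^d\times[0,3/4]^\ell\qquad\text{satisfies}\qquad|V|\le\tfrac14(2a^2+1)^{-a^2}.
\]
In particular $3^m|V|\le1/4$. Put $M=2^\ell$, and choose $\eta>0$ so that the box $B=[0,s]^d\times[0,\eta]^\ell$ has volume $1/(2M)$. Then $\eta\le1/2$. Take $Q\subseteq P\subseteq\Z^t$ from Lemma~\ref{lem:pattern} for this $M$, and let $R\subseteq Z(C)$ contain one point from each of the $N(C)$ classes.

We use integer variables $(\z,\w,\uu)\in\R^m\times\R^t\times\R^R$ and continuous variables in $\R^d\times\R^\ell$. Let $\widehat C$ be the convex hull of the set
\[
\bigl\{((\z,\w,0),(\x,\bxi)):(\z,\x)\in C,\ \w\in\conv Q,\ \bxi\in[0,1]^\ell\bigr\}
\]
and the sets $(\{\rr\}\times\conv P\times\{2\e_\rr\})\times B$ for $\rr\in R$. At a point of $Z(\widehat C)$, the entries of $\uu$ are nonnegative integers with sum at most $2$. The case $\uu=\e_\rr+\e_{\rr'}$ with $\rr\ne\rr'$ is impossible, since $\frac12(\rr+\rr')$ is not integral. By Lemma~\ref{lem:pattern}(a), the points of $Z(\widehat C)$ are as follows:
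\begin{itemize}
\item {\em old points} $(\z,\q,0)$ with $\z\in Z(C)$ and $\q\in Q$, whose slice is $C_\z\times[0,1]^\ell$;
\item {\em new points} $(\rr,\p,2\e_\rr)$ with $\rr\in R$ and $\p\in P$, whose slice is $B$;
\item {\em middle points} $(\frac12(\rr+\z),\q,\e_\rr)$ with $\rr\in R$, $\z\in Z(C)$, $\z\equiv\rr$ and $\q\in Q$, whose slice is $\frac12((C_\z\times[0,1]^\ell)+B)\subseteq V$.
\end{itemize}

We check that $h(\widehat C)\le1$. For an old point, restrict to the face $\uu=0$, $\w=\q$. It carries a copy of $C$ multiplied by a unit cube, so the depth is at most $1$. For a new point, Lemma~\ref{lem:pattern}(a) and (b) give $\q,\q'\in Q$ with $\p=2\q-\q'$, and then $f_\q(\p)=-f_\q(\q')\ge0$. On the face $\uu=2\e_\rr$, the halfspace $f_\q(\w)\ge0$ contains the given slice and has volume at most $M|B|=1/2$. For a middle point, restrict to the face on which $u_{\rr'}=0$ for all $\rr'\ne\rr$, and use the halfspace
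\[
f_\q(\w)+\lambda(u_\rr-1)\ge0
\]
with a small $\lambda>0$. It contains the given slice. On this face it contains no old point, at most $3^m$ middle points, and at most $M$ new points, so its volume is at most $3^m|V|+M|B|\le3/4$.

Let $T$ be the set of middle points. The last halfspace involves only integer variables, also after tilting, so $T$ satisfies conditions (ii) and (iii) of Lemma~\ref{lem:small}. For (i), a point congruent to a middle point is itself a middle point with the same $\rr$. It has the same $\q$, because distinct points of $Q$ have no integer midpoint. The two vectors $\z$ are congruent modulo $4$ and lie in $\{0,1,2\}^m$, so they are equal as well.

By Lemma~\ref{lem:pattern}(b), every new point has the parity of an old point. The old and new points therefore meet $N_0=N(C)\,\#Q$ classes. By Lemma~\ref{lem:pattern}(d), their slices have total volume
\[
\mu_0=\mu(C)\,\#Q+\frac{N(C)\,\#P}{2M}\ge\left(\frac k8+\frac14\right)N_0.
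\]
Since $\#T\le3^m\#Q$, we have $2\,\#T/a\le N_0/(k+1)$. Lemma~\ref{lem:small}, applied to $\widehat C$, now gives a configuration $C^*$ with $h(C^*)\le1$ and
\[
\frac{\mu(C^*)}{N(C^*)}\ge\frac{k+2}8\cdot\frac{k+1}{k+2}=\frac{k+1}8.
\]
The numbers $a$, $\ell$, $M$, $t$, $\#R$ and $\#T$ are all elementary in $s$. So are the dimensions and the side lengths of the box that contains $C^*$ by Lemma~\ref{lem:small}, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:transfer} to the configuration just constructed for $k$. The result is a configuration $C\subseteq\R^n\times\R^d$ with
\begin{equation}\label{eq:final}
h(C)\le1\qquad\text{and}\qquad\mu(C)\ge\frac k{32}\,2^n.
\end{equation}
Each round of the induction increases $s$ by an elementary function, and the number of integer variables in Theorem~\ref{thm:transfer} is elementary in $m$. Hence $n,d\le\tow(c_0k)$ for an absolute integer $c_0$. Multiplying $C$ by $[0,1]$ in a new integer variable doubles $\mu(C)$, and multiplying by $[0,1]$ in a new continuous variable preserves it. Neither operation increases $h(C)$. Thus \eqref{eq:final} can be achieved for all $n,d\ge\tow(c_0k)$.

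Given $n,d\ge2$, put $j=\log^*\min\{n,d\}$ and $k=\lfloor(j-1)/c_0\rfloor$. If $k\ge1$, then $n,d\ge\tow(c_0k)$ and $k\ge j/(2c_0)$, and we use \eqref{eq:final}. If $k=0$, then $j\le c_0$, and we take the unit cube. In both cases $h(C)\le1$ and $\mu(C)\ge2^nj/(64c_0)$.

It remains to make $C$ full-dimensional. Each of its mixed-integer points lies in an open halfspace $H$ with $\mu(C\cap H)<2$, and by compactness finitely many such halfspaces cover them all. Let $C_\varepsilon=C+[-\varepsilon,\varepsilon]^{n+d}$. As $\varepsilon\downarrow0$, the compact sets $C_\varepsilon\cap(\Z^n\times\R^d)$ decrease to $C\cap(\Z^n\times\R^d)$. For small $\varepsilon$ the same halfspaces therefore cover the mixed-integer points of $C_\varepsilon$ and satisfy $\mu(C_\varepsilon\cap H)<2$. Then $h(C_\varepsilon)\le2$ and $\mu(C_\varepsilon)\ge\mu(C)$, which proves the theorem with $\kappa=128c_0$.
\end{proof}

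\section{Conclusions}\label{sec:conclusions}

We have shown that the mixed-integer volume admits no Gr\"unbaum inequality with a fraction of order $2^{-n}$. Together with the bound of Basu and Oertel, Theorem~\ref{thm:main} places the supremum of $\mu(C)/(2^nh(C))$, taken over all $n$ and all convex bodies with $d$ continuous variables and $\mu(C)>0$, between $\Omega(\log^*d)$ and $d+1$. We do not claim that the iterated logarithm is the true rate. It arises because Lemma~\ref{lem:small} needs the slices added in each round to be exponentially small in the size of the preceding configuration. For the same reason our examples live in very high dimensions and give no information for small $n$ or $d$. Theorem~\ref{thm:transfer}, however, leaves $d$ unchanged, so any configuration with more volume per parity class at the same depth would improve the bound directly. Finally, our result limits the progress that a single cut can make in mixed-integer volume. It is not a lower bound on oracle complexity, since an algorithm may measure its progress in another way.

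\end{document}
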